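# An asymptotically uniformly most powerful sphericity test with large-dimensional observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how close a single sphericity test can come to the Gaussian power envelope, simultaneously for all covariance matrices, when $p/n\to y\in(0,\infty)$. At a small level $\alpha$, the smallest possible worst-case loss of power has exact order $(\log 1/\alpha)^{-1/6}$. In particular it vanishes with the level, although the alternative is infinite-dimensional. The optimal order is attained by a corrected likelihood ratio test that fits many spikes of both signs. Its asymptotic size and its power guarantee hold for i.i.d. entries with any law having a finite fourth moment, with no condition on the covariance matrix.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be centered $p$-dimensional observations with covariance matrix $\Sigma$. The sphericity hypothesis is $H_0:\Sigma=\sigma^2I_p$, with $\sigma^2$ unknown. Write $\ell_1,\dots,\ell_p$ for the eigenvalues of $S_n=n^{-1}\sum_jY_jY_j^T$, and $\bar\ell$ for their average. A test is *invariant* if it depends only on the ratios $\ell_i/\bar\ell$.

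For Gaussian data and a given $\Sigma$, the Neyman–Pearson lemma provides the best invariant test of level $\alpha$. Its power $\Pi_n(\alpha,\Sigma)$ is the *power envelope*. That test requires the eigenvalues of $\Sigma$, which are unknown. The price paid by a feasible test $\varphi$ is its *shortcoming*
$$\sup_{\Sigma>0}\{\Pi_n(\alpha,\Sigma)-E_\Sigma\varphi\}.$$

The two classical procedures are the likelihood ratio test and John's test [9]. Ledoit and Wolf [12] calibrated John's test for Gaussian data when $p/n\to y$. Wang and Yao [20] corrected both tests for general fourth moments; we use their names CLRT and CJ. These corrections settle the size, but both tests have a shortcoming above $0.87$ at the 5% level (Section 3).

Optimality is known in more restricted senses. Cai and Ma [3] found the minimax rate for testing $\Sigma=I_p$ in Frobenius norm. Hansen, Ploberger and Tong [5] proved that the Frobenius test is optimal against one family of dense alternatives. Dobriban [4] found the best linear spectral statistic against specified spikes.

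The closest work is that of Onatski, Moreira and Hallin [15, 16]. They computed the envelope for a fixed number of positive spikes, and observed numerically that the eigenvalue likelihood ratio tests for one and two spikes come close to it. They left the optimality of these tests open. Johnstone and Onatski [10] showed that additional spikes do not reduce the power of the one-spike test when the scale is known.

The goal of this paper is to solve the optimality problem over all covariance matrices. We prove two results.

- A multi-spike likelihood ratio test has asymptotic shortcoming at most $C(\log1/\alpha)^{-1/6}$, for every population with four moments (Theorem 2.1).
- For Gaussian data and small $\alpha$, every test has asymptotic shortcoming at least $c(\log1/\alpha)^{-1/6}$ (Theorem 3.1).

Vanishing shortcoming at small levels was established for models of fixed dimension by Oosterhoff and van Zwet [17] and Kallenberg [11]; see [7] for goodness-of-fit tests along given sequences of alternatives. Uniformity over infinitely many directions is usually impossible [8]. It holds here because spikes have integer multiplicities, so that there are effectively only $\exp(CR^{2/3})$ alternatives of strength $R$.

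Technically, we rely on the CLT for linear spectral statistics [2, 14, 18], the formulas of [20], and an expansion from [16]. We add the counting argument just mentioned, a convexity argument for distant alternatives, and a total variation reduction of a general spectrum to finitely many spikes.

Section 2 introduces the test and proves the upper bound. Section 3 bounds the power of all other tests. The lemmas are proved in Section 4, and Section 5 concludes. The reduction is given in the Appendix.

## 2. The multi-spike likelihood ratio test

Assume that $(Y_1,\dots,Y_n)=\Sigma^{1/2}X$. The entries of $X$ come from an array of i.i.d. real variables with mean $0$, variance $1$ and $\beta=Ex_{11}^4-3<\infty$. Throughout, $y_n=p/n\to y\in(0,\infty)$ and $z=\Phi^{-1}(1-\alpha)$. Unless stated otherwise, $C$ and $c$ are positive absolute constants.

### 2.1. The statistic

For a finite vector $h$ with entries in $(-1,1)$, define
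$$s_k(h)=\sum_ih_i^k,\qquad \theta(h)=\Big(\frac{s_k(h)}{\sqrt{2k}}\Big)_{k\ge2}\in\ell^2 .$$
Writing $|\cdot|$ for the norm of $\ell^2$, we have $|\theta(h)|^2=-\frac12\sum_{i,j}\{\log(1-h_ih_j)+h_ih_j\}$.

Let $I_y=(-\min(1,y^{-1/2}),1)$. For a scalar $h\in I_y$, put $a=h\sqrt{y_n}$ and
$$f_h(x)=-\tfrac12\log\Big(1+h^2-h\,\frac{x-1-y_n}{\sqrt{y_n}}\Big).$$
We set $f_h=+\infty$ where the argument of the logarithm is not positive, so that $f_h$ is convex. Its integral under the Marčenko–Pastur law $F^{y_n}$ is given by
$$pF^{y_n}(f_h)=-\frac{na}2+\frac{n-p}2\log(1+a).\tag{2.1}$$
Define
$$T_n(h)=\sum_{i=1}^pf_h(\ell_i/\bar\ell)-pF^{y_n}(f_h)+\tfrac14\log(1-h^2)-\tfrac14\hat\beta h^2,\qquad
\hat\beta=\frac1p\sum_{i=1}^p\frac{n\sum_jY_{ij}^4}{(\sum_jY_{ij}^2)^2}-3,$$
where $Y_{ij}$ is the $i$-th coordinate of $Y_j$ and $0/0=0$. Up to the choice of $\hat\beta$, this family contains both statistics of [20]. The centered CJ statistic is $\lim_{h\to0}4T_n(h)/h^2$, and for $y_n<1$ the centered CLRT statistic is $2T_n(-\sqrt{y_n})$.

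Let $\mathcal G_r$ be the set of nonzero vectors of length $r$ with entries in $I_y\cap2^{-r}\mathbb Z$. Our statistic is
$$\Lambda_n=\max_{h\in\mathcal G_r}\Big\{\sum_{j=1}^rT_n(h_j)-\tfrac12|\theta(h)|^2\Big\}.$$
It is a two-sided, kurtosis-corrected version of the statistic of [16].

Let $Z=(Z_k)_{k\ge2}$ be i.i.d. standard normal, and let $c_\alpha$ be the $(1-\alpha)$-quantile of
$$\max_{h\in\mathcal G_r}\{\langle\theta(h),Z\rangle-\tfrac12|\theta(h)|^2\}.$$
The test rejects when $\Lambda_n>c_\alpha$.

### 2.2. Size and power against all alternatives

**Theorem 2.1.** *For every $y\in(0,\infty)$ and $\alpha\in(0,1/2)$ there is $r_0(\alpha,y)$ with the following property. For every $r\ge r_0$ and every entry distribution as above, $P(\Lambda_n>c_\alpha)\to\alpha$ under $H_0$, and*
$$\limsup_{n\to\infty}\ \sup_{\Sigma>0}\ \big\{\Pi_n(\alpha,\Sigma)-P_\Sigma(\Lambda_n>c_\alpha)\big\}\le C\Big(\log\frac1\alpha\Big)^{-1/6}.$$

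The supremum covers dense, spiked, critical, unbounded and nearly singular matrices. The constant does not depend on $r$, so the guarantee survives fitting arbitrarily many spikes.

The proof is based on three lemmas. The first controls the critical value.

**Lemma 2.1.** *Let $\Lambda_\infty=\sup_h\{\langle\theta(h),Z\rangle-\frac12|\theta(h)|^2\}$, where $h$ ranges over all vectors of any finite length with entries in $(-1,1)$. Then for $t\ge1$,*
$$P(\Lambda_\infty>t)\le\exp(-t+Ct^{1/3}).$$

For the other two lemmas, scale $\Sigma$ so that $\operatorname{tr}\Sigma=p$, and let $\sigma_i$ be its eigenvalues. Put $h(\Sigma)=((\sigma_i-1)/\sqrt{y_n})_{i\le p}$ and $\theta(\Sigma)=\theta(h(\Sigma))$. We set $|\theta(\Sigma)|=\infty$ if some $|h_i(\Sigma)|\ge1$.

Keeping only even $k$ shows that $|\theta(h)|\le R$ implies
$$s_2(h)\le2R,\qquad \big(\#\{i:|h_i|\ge x\}\big)^2\,\log\frac1{1-x^4}\le4R^2\quad(0<x<1).\tag{2.2}$$
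Hence $\max|h_i|\le\rho_R$ for some $\rho_R<1$, and $|\theta_k(h)|\le R\rho_R^{k-2}$. The set of such $\theta(h)$ is therefore relatively compact in $\ell^2$.

Let $T_n^0$ denote $T_n$ with $\beta$ in place of $\hat\beta$.

**Lemma 2.2.** *If $\theta(\Sigma_n)\to\vartheta$ in $\ell^2$, then under $\Sigma_n$ we have $\hat\beta\to\beta$ in probability and, in finite-dimensional distributions,*
$$(T_n^0(h))_{h\in I_y}\Longrightarrow(\langle\theta(h),Z+\vartheta\rangle)_{h\in I_y}.$$
*Under an arbitrary sequence $\Sigma_n$, $\hat\beta\le\beta+2+o_P(1)$.*

**Lemma 2.3.** *Let the data be Gaussian, and let $L_n$ be the likelihood ratio of $(\ell_i/\bar\ell)_i$ under $\Sigma_n$ against $H_0$.*

(i) *Suppose that $\Sigma_n$ has eigenvalues $1+\sqrt{y_n}\,h_{n,j}$, $j\le r$, and all others equal to $1$. If $r$ is fixed and $h_n\to h\in I_y^r$, then under $H_0$,*
$$\log L_n=\sum_jT_n^0(h_j)-\tfrac12|\theta(h)|^2+o_P(1).$$

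(ii) *For any sequence with $\theta(\Sigma_n)\to\vartheta$ in $\ell^2$, $\Pi_n(\alpha,\Sigma_n)\to\Phi(|\vartheta|-z)$.*

The proofs of these lemmas are postponed to Section 4.

**Proof of Theorem 2.1.** The size follows from Lemma 2.2 with $\vartheta=0$, since a finite maximum of nondegenerate normal variables has no atom.

For the power we may assume that $z$ exceeds a large absolute constant. Since $\log(1/\alpha)=z^2/2+O(\log z)$, the required bound is $Cz^{-1/3}$. Lemma 2.1 gives, for every $r$,
$$c_\alpha\le z^2/2+Cz^{2/3}.\tag{2.3}$$

Put $R=z+z^{1/3}$. Let $\Theta$ be the closure of the set of those $\theta(h)$ with entries $h_i\in I_y$ and $|\theta(h)|\le R$. This set is compact. It contains every limit of $\theta(\Sigma_n)$ with $|\theta(\Sigma_n)|\le R$, because for each $\tau<1$ the entries of $\tau h(\Sigma_n)$ eventually lie in $I_y$.

The sets $\theta(\mathcal G_r)$ increase with $r$, and the closure of their union contains $\Theta$. Choose $r_0$ so that every point of $\Theta$ is within $1/z$ of $\theta(\mathcal G_{r_0})$. It suffices to consider an arbitrary sequence $\Sigma_n$ and to pass to subsequences.

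*Case 1: $|\theta(\Sigma_n)|\le R$.* Assume $\theta(\Sigma_n)\to\vartheta$, and write $|\vartheta|=z+x$. By Lemma 2.3, the envelope tends to $\Phi(x)$. If $x<-z^{1/3}$, this is already at most $Cz^{-1/3}$.

Otherwise $|x|\le z^{1/3}$. Choose $h'\in\mathcal G_r$ such that $\theta'=\theta(h')$ is within $1/z$ of $\vartheta$. Keeping only $h'$ in the maximum, Lemma 2.2 bounds the limiting power below by $\Phi(u)$, where
$$u=\frac{\langle\theta',\vartheta\rangle-\frac12|\theta'|^2-c_\alpha}{|\theta'|}
=\frac{|\vartheta|^2-|\theta'-\vartheta|^2-2c_\alpha}{2|\theta'|}\ \ge\ x-Cz^{-1/3}.\tag{2.4}$$
The inequality uses (2.3) and $|\theta'|=z(1+O(z^{-2/3}))$. The loss of power is thus at most $Cz^{-1/3}$.

*Case 2: $|\theta(\Sigma_n)|>R$.* By continuity and (2.2), there is $\tau_n\in(0,1)$ such that $\Sigma_n'=\tau_n\Sigma_n+(1-\tau_n)I_p$ has $|\theta(\Sigma_n')|=R$. Assume $\theta(\Sigma'_n)\to\vartheta$, and choose $h'$ and $\theta'$ as in Case 1.

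Let $V(\Sigma)$ be the value of $\sum_jT_n^0(h_j')$ on the data $\Sigma^{1/2}X$, with the same $X$ for all $\Sigma$. With $W=XX^T$, the ratios $\ell_i/\bar\ell$ are the eigenvalues of
$$A(\Sigma)=p\,W^{1/2}\Sigma W^{1/2}/\operatorname{tr}(\Sigma W).$$
The matrix $A(\Sigma_n')$ is a convex combination of $A(\Sigma_n)$ and $A(I_p)$, and $A\mapsto\operatorname{tr}f_h(A)$ is convex. Therefore
$$V(\Sigma_n')\le\max\{V(\Sigma_n),V(I_p)\}.$$

Put $v=c_\alpha+\frac12|\theta'|^2+2|\theta'|$. By Lemma 2.2, $P(V(\Sigma_n')>v)\to\Phi(u-2)$, with $u$ as in (2.4) and $x=z^{1/3}$. By the definition of $c_\alpha$, $\lim P(V(I_p)>v)\le\alpha$. Consequently
$$\liminf P(V(\Sigma_n)>v)\ge\Phi(u-2)-\alpha\ge1-Cz^{-1/3}.$$
Finally, $\hat\beta-\beta\le4$ with probability tending to one, and $s_2(h')\le2|\theta'|$. On this event $\sum_jT_n(h_j')\ge V(\Sigma_n)-2|\theta'|$, so $V(\Sigma_n)>v$ implies rejection. ∎

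## 3. Asymptotic powers of other tests

Consider first Gaussian data with one spike $1+a$, where $a=h\sqrt y$ and $0<h<1$. By [20, Section 4], the limiting powers of CJ and, for $y<1$, of CLRT are
$$\Phi\Big(\frac{h^2}2-z\Big)\qquad\text{and}\qquad\Phi\Big(\frac{a-\log(1+a)}{\sqrt{-2\log(1-y)-2y}}-z\Big).$$
Both are at most $\Phi(\frac12-z)$, whereas the limiting envelope tends to $1$ as $h\to1$ [15]. Both shortcomings are therefore asymptotically at least $\Phi(z-\frac12)$. This exceeds $0.87$ at $\alpha=0.05$ and tends to $1$ as $\alpha\to0$.

The next theorem shows that no test improves the order in Theorem 2.1.

**Theorem 3.1.** *There are absolute constants $c,\alpha_0>0$ such that the following holds for Gaussian data, every $y$ and every $\alpha\le\alpha_0$. Any sequence of tests $\varphi_n$, invariant or not, whose sizes have upper limit at most $\alpha$ satisfies*
$$\liminf_{n\to\infty}\ \sup_{\Sigma>0}\{\Pi_n(\alpha,\Sigma)-E_\Sigma\varphi_n\}\ge c\Big(\log\frac1\alpha\Big)^{-1/6}.$$

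**Proof.** We use the standard method of averaging over many well separated alternatives.

Let $D=300$ and $k=\lfloor c_0z^{2/3}\rfloor$. For $b\in\{0,1\}^k$, take the spikes
$$h_l=\exp\big(-e^{-(2l+b_l)D}\big),\qquad l=1,\dots,k.$$
They satisfy $|\theta(h)|^2\le k^2(2k+1)D/2\le z^2$ if $c_0$ is small. Adding a positive spike increases every coordinate of $\theta$ continuously. We can therefore append finitely many spikes from $(0,1/z]$ to obtain a vector $h^b$ such that $\theta_b=\theta(h^b)$ has norm exactly $z$. By (2.2), the appended spikes contribute at most $2/z$ to $s_j$ for $j\ge4$.

Suppose that $(2l+\frac13)D\le\log j\le(2l+\frac23)D$. The spike with $2l'+b_{l'}=m$ has $j$-th power $\exp(-je^{-mD})$. This is nearly $0$ for $m\le2l$ and nearly $1$ for $m\ge2l+1$, with errors summing to less than $0.01$. So for large $z$,
$$|s_j(h^b)-(k-l+b_l)|\le\tfrac14 .$$
Each $l$ with $b_l\ne b_l'$ thus contributes at least $\sum_j1/(8j)\ge12$ to $|\theta_b-\theta_{b'}|^2$. By the Varshamov–Gilbert bound, there are $K=\lceil e^{k/8}\rceil$ words at mutual Hamming distance at least $k/4$. For any two of them,
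$$|\theta_b-\theta_{b'}|^2\ge3k.\tag{3.1}$$

By the Hunt–Stein theorem [13, Section 8.5], we may replace $\varphi_n$ by an invariant test without increasing its size or its shortcoming. Take the $K$ covariance matrices with spikes $1+\sqrt{y_n}\,h^b_j$. By Lemmas 2.2 and 2.3, each envelope tends to $\frac12$, and the likelihood ratios converge jointly under $H_0$ to $L_b=\exp(\langle\theta_b,Z\rangle-z^2/2)$.

Let $\bar L_n$ and $\bar L$ be the averages of these ratios and of their limits. Let $P_b$ have density $L_b$, and put $u=e^{z^2/2}$. The average power is
$$E_0\varphi_n\bar L_n\le uE_0\varphi_n+1-E_0\bar L_n1\{\bar L_n<u\}.$$
Since $u\alpha\le1/z$, its upper limit is at most $1/z+K^{-1}\sum_bP_b(\bar L\ge u)$. By (3.1),
$$P_b\Big(\sum_{b'\ne b}L_{b'}>L_b\Big)\le\sum_{b'\ne b}E_b\sqrt{L_{b'}/L_b}=\sum_{b'\ne b}e^{-|\theta_b-\theta_{b'}|^2/8}\le2e^{-k/4}.$$
Outside this event, $\bar L\ge u$ forces $\log L_b\ge z^2/2+\log(K/2)$. Under $P_b$, $\log L_b$ is $N(z^2/2,z^2)$. For large $z$, the limiting average power is therefore at most
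$$\Phi\Big(-\frac{\log(K/2)}z\Big)+2e^{-k/4}+\frac1z\le\frac12-cz^{-1/3}.$$
At least one of the $K$ alternatives has power no larger than the average. ∎

## 4. Additional proofs

### 4.1. Proof of Lemma 2.1

Consider the random analytic function $\Gamma(w)=\sum_{j\ge2}w^jZ_j/\sqrt{2j}$ on the unit disc. It satisfies
$$\langle\theta(h),Z\rangle=\sum_i\Gamma(h_i),\qquad E|\Gamma'(w)|^2\le(1-|w|)^{-2}.$$
Let $R\ge1$ and $k=R^{2/3}$. We claim that $\{h:|\theta(h)|\le R\}$ can be split into at most $e^{Ck}$ classes $\mathcal C$, each satisfying
$$E\sup_{h,h'\in\mathcal C}|\langle\theta(h)-\theta(h'),Z\rangle|\le Ck.\tag{4.1}$$

*One interval.* Divide $(-1,1)$ into $(-\frac12,\frac12)$ and the intervals $\pm[1-2^{-l},1-2^{-l-1})$, $l\ge1$. For one of the latter, let $x_0$ be its midpoint and $\rho=2^{-l-1}$ its length. Expand
$$\Gamma(x_0+\rho w)=\Gamma(x_0)+\sum_{j\ge1}g_jw^j.$$
On $|w|=1$ we have $1-|x_0+\rho w|\ge\rho/2$, so Cauchy's formula gives $E|g_j|\le2$.

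Suppose that $J\ge1$ entries of $h$ lie in this interval. Their contribution to $\sum_i\Gamma(h_i)$ is
$$J\,\Gamma(x_0)+\sum_jg_jM_j,\qquad M_j=\sum_i\Big(\frac{h_i-x_0}\rho\Big)^j,\quad|M_j|\le J2^{-j}.$$
Record $J$ and the numbers $M_j$ rounded toward zero. Given $J$, there are at most $(2J+1)^{\log_2J}\le e^{C\sqrt J}$ records. Two contributions with the same record differ by at most $2\sum_j|g_j|\min(1,J2^{-j})$, whose mean is at most $C\sqrt J$.

In the central interval, (2.2) bounds the $j$-th power sum by $8R2^{-j}$ for $j\ge2$. Recording these sums in the same way gives at most $e^{C\sqrt R}$ records and a mean oscillation of at most $C\sqrt R$.

*All intervals.* Put two vectors in the same class when all their records agree. Treat the two signs separately, and let $J_l$ be the number of entries in the $l$-th interval. By (2.2), $\sum_{l'\ge l}J_{l'}\le CR/\sqrt l$. Introduce the weights
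$$\lambda_l=\min\{(l/k)^{2/3},(l/k)^{1/3}\}.$$
Since $\lambda_l-\lambda_{l-1}\le\lambda_l/l$, summation by parts gives
$$\sum_l\lambda_lJ_l\le CR\sum_l\lambda_ll^{-3/2}\le CRk^{-1/2}=Ck.\tag{4.2}$$
The number of sequences $(J_l)$ obeying (4.2) is at most $e^{Ck}\prod_l(1-e^{-\lambda_l})^{-1}\le e^{C'k}$.

For $l\le k$ we have $\sqrt{J_l}\le\lambda_lJ_l+1/\lambda_l$. For $l>k$ we have $\sqrt{J_l}\le\lambda_lJ_l$, because $J_l$ is an integer. Hence $\sum_l\sqrt{J_l}\le Ck$. Together with the bounds for one interval, this proves the claim.

*The tail.* Consider the shell $j-1<|\theta(h)|^2\le j$, for an integer $j\ge1$. By the claim, it splits into at most $e^{w_j}$ classes, where $w_j=Cj^{1/3}$. On each class the process $\langle\theta(h),Z\rangle$ has variance at most $j$ and, after enlarging $C$, expected supremum at most $w_j-\frac12$. The Borell–TIS inequality yields
$$P(\Lambda_\infty>t)\le\sum_{j\ge1}\exp\Big\{w_j-\frac{(t+j/2-w_j)_+^2}{2j}\Big\}.$$
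For $j\le100t$, the inequality $(x+j/2)_+^2\ge2jx$ bounds the $j$-th term by $e^{-t+2w_j}$. For $j>100t$, the term is at most $e^{-j/8+2w_j}\le Ce^{-j/10}$. Summing proves the lemma. ∎

### 4.2. Proof of Lemma 2.2

By (2.2), $\|\Sigma_n-I_p\|_F$ is bounded. Let $F_n$ be the generalized Marčenko–Pastur law determined by $y_n$ and the spectrum of $\Sigma_n$, and put
$$\Delta_n(f)=\sum_if(\ell_i)-pF_n(f).$$
Let $\omega(\xi)=1+y+\sqrt y(\xi+\xi^{-1})$, and define $\hat f_k$ by $f(\omega(\xi))=\sum_{k\in\mathbb Z}\hat f_{|k|}\xi^k$ on $|\xi|=1$.

*Step 1: fluctuations.* We claim that whenever $f_n\to f$ in $C^\infty(\mathbb R)$, the variables $\Delta_n(f_n)$ are jointly asymptotically normal, with
$$\text{mean }\ \sum_{j\ge1}\hat f_{2j}+\beta\hat f_2,\qquad\text{covariance }\ 2\sum_{k\ge1}k\hat f_k\hat g_k+\beta\hat f_1\hat g_1.\tag{4.3}$$

For fixed polynomials this follows from [18, Theorem 1.4]. Its conditions and limiting parameters involve the bounded matrices $\Sigma_n$ only through their limiting spectral distribution and through averages of products of diagonal entries of $\Sigma_n(I_p+m\Sigma_n)^{-j}$, for $j=1,2$ and nonreal $m$. As $\|\Sigma_n-I_p\|_F=O(1)$, all these limits are the same as for $I_p$. For $I_p$, (4.3) is [20, Proposition A.1] written in Fourier coefficients.

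To pass to smooth functions, fix a compact interval $\mathcal J$ that contains the supports of all $F_n$ and, with probability tending to one, all $\ell_i$. The results of [14] on fluctuations and bias imply that $\Delta_n(f)=O_P(1)$ for every $f\in C_c^\infty(\mathbb R)$, whenever $\|\Sigma_n\|$ is bounded and the entries have four moments.

Thus the maps $f\mapsto\Delta_n(f)1\{\text{all }\ell_i\in\mathcal J\}$ are continuous and linear on the Fréchet space $C^\infty(\mathcal J)$, and pointwise bounded in probability. By the Banach–Steinhaus theorem they are equicontinuous for convergence in probability. Polynomials are dense, so the claim follows.

*Step 2: centering.* For finitely many spikes this calculation is in [19]. Write the Stieltjes transform of $(1-y_n)\delta_0+y_nF_n$ at $w$ as $m=-1/(1+\sqrt{y_n}\,\xi)$. The equation $w=-1/m+n^{-1}\sum_i\sigma_i/(1+\sigma_im)$ becomes
$$w=\omega_n(\xi)+\frac{(1+\sqrt{y_n}\,\xi)^2}{n\sqrt{y_n}}\,\psi_n(\xi),\qquad\psi_n(\xi)=\sum_{k\ge2}s_k(h(\Sigma_n))\,\xi^{-k-1}.\tag{4.4}$$
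Here $\omega_n$ is $\omega$ with $y_n$ in place of $y$, and we used $s_1(h(\Sigma_n))=0$. By (2.2), the last term in (4.4) is $O(1/n)$ uniformly on $|\xi|\ge1$.

The function $\omega_n$ maps $\{|\xi|>1\}$ conformally onto the complement of $[(1-\sqrt{y_n})^2,(1+\sqrt{y_n})^2]$. Fix a small $\delta>0$, and let $\mathcal E$ be the image of $\{|\xi|=1+\delta\}$. By Rouché's theorem, for large $n$ and $w$ on or outside $\mathcal E$, equation (4.4) has a unique solution with $|\xi|>1+\delta/2$.

This solution is analytic in $w$ and real for real $w$. It gives the Stieltjes transform near infinity, and hence everywhere outside $\mathcal E$. The only possible pole of $m$ there is at $w=0$. So, apart from the usual atom at zero, $F_n$ is supported inside $\mathcal E$.

By [1], an interval in $(0,\infty)$ that stays away from the supports of the $F_n$ eventually contains no sample eigenvalue. If $y<1$, the $\ell_i$ also stay away from zero, because $\sigma_i\ge1-\sqrt{y_n}$. For nonzero $h\in I_y$, the singularity $\omega_n(1/h)$ of $f_h$ lies outside $\mathcal E$ when $\delta$ is small, and its limit is negative if $y\ge1$. We may therefore modify $f_h$ into a smooth function without affecting $F_n(f_h)$ or, with probability tending to one, the statistic.

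Let $m_0$ be the Stieltjes transform for $\Sigma_n=I_p$. Since $dm/d\xi=\sqrt{y_n}/(1+\sqrt{y_n}\xi)^2$, equation (4.4) gives
$$n(m-m_0)(\omega_n(\xi))=-\psi_n(\xi)/\omega_n'(\xi)+O(1/n)\qquad(|\xi|=1+\delta).$$
Also $f_h(\omega_n(\xi))=\sum_{k\ge1}h^k(\xi^k+\xi^{-k})/(2k)$. The atoms at zero of $F_n$ and $F^{y_n}$ are equal, so Cauchy's formula gives
$$p(F_n-F^{y_n})(f_h)=\frac1{2\pi i}\oint_{|\xi|=1+\delta}f_h(\omega_n(\xi))\,\psi_n(\xi)\,d\xi+o(1)=\langle\theta(h),\vartheta\rangle+o(1).\tag{4.5}$$

*Step 3: normalization.* We have $p(\bar\ell-1)=\Delta_n(x)=O_P(1)$. The measure $x\,F^y(dx)$ is a semicircle law, which gives $F^{y_n}(xf_h')=h/(2\sqrt{y_n})$. By Taylor's formula,
$$\sum_if_h(\ell_i/\bar\ell)=\sum_if_h(\ell_i)-\frac h{2\sqrt{y_n}}\Delta_n(x)+o_P(1).\tag{4.6}$$
The function $f_h(x)-hx/(2\sqrt{y_n})$ has limiting coefficients $\hat f_1=0$ and $\hat f_k=h^k/(2k)$ for $k\ge2$. For such functions, (4.3) gives the mean $-\frac14\log(1-h^2)+\frac14\beta h^2$ and the covariance $\langle\theta(h),\theta(h')\rangle$. With (4.5), this proves the convergence of $T_n^0$.

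*Step 4: the kurtosis estimator.* Now let $\Sigma_n$ be arbitrary. After standardization, the $i$-th row of the data consists of i.i.d. copies of $\sum_kw_{ik}x_{k1}$, where $\sum_kw_{ik}^2=1$. Its fourth moment is $3+\beta\sum_kw_{ik}^4$.

The fourth powers of all such sums are uniformly integrable. To see this, split $x_{k1}$ into a bounded centered part and a part small in $L^4$, and apply Rosenthal's inequality to each. The second and fourth sample moments of a row therefore converge in $L^1$, uniformly in the weights.

The sample kurtosis is at most $n$, and the second sample moment falls below $\frac12$ with exponentially small probability. Hence
$$E\Big|\hat\beta-\frac\beta p\sum_{i,k}w_{ik}^4\Big|\to0 .$$
The factor $p^{-1}\sum w_{ik}^4$ lies in $[0,1]$ and $\beta\ge-2$, which proves the general bound. If $\|\Sigma_n-I_p\|_F=O(1)$, then $w_{ii}^2=(\Sigma_n^{1/2})_{ii}^2/(\Sigma_n)_{ii}$ tends to $1$ for all but $o(p)$ indices, so the factor tends to $1$. ∎

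### 4.3. Proof of Lemma 2.3

(i) Let $\tilde L_n$ be the likelihood ratio of the unnormalized eigenvalues under $\Sigma_n$ against $I_p$. We use the following result of [16]: under $\Sigma=I_p$,
$$\log\tilde L_n=\sum_j\Delta_n(f_{h_{n,j}})+\tfrac12\sum_{j\le k}\log(1-h_jh_k)+o_P(1).\tag{4.7}$$
That paper displays (4.7) for positive spikes. It follows by substitution from their uniform expansion of spherical integrals [16, Proposition 2], which is stated for both signs and covers the range $I_y$. Explicitly, with $a_j=\sqrt{y_n}\,h_{n,j}$, their parameters are $\theta_{pj}=a_j/\{2y_n(1+a_j)\}$ and $v_{pj}=1+a_j$. Then
$$1+2\theta_{pj}v_{pj}-2\theta_{pj}x=\frac{e^{-2f_{h_{n,j}}(x)}}{1+a_j},$$
and (2.1) gives (4.7).

Put $\zeta_n=(\operatorname{tr}S_n-p)/\sqrt{2y_n}$ and $b=s_1(h)/\sqrt2$. By (4.6) and (4.7), $\tilde L_n=A_nB_n(1+o_P(1))$, where
$$A_n=\exp\Big\{\sum_jT_n^0(h_j)-\tfrac12|\theta(h)|^2\Big\},\qquad B_n=\exp(b\zeta_n-b^2/2).$$
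Under $H_0$, $B_n$ is independent of the normalized eigenvalues, and $A_n$ is a function of them. Both have limits in law with mean one. Since $E\tilde L_n=1$, the sequence $\tilde L_n$ is uniformly integrable. Hence
$$\lim_{M\to\infty}\limsup_nE\,|\tilde L_n-(A_n\wedge M)(B_n\wedge M)|=0.$$
Taking conditional expectations given the normalized eigenvalues yields $L_n=A_n+o_P(1)$.

(ii) For sequences as in (i), $\log L_n$ converges to $N(-\frac12|\theta(h)|^2,|\theta(h)|^2)$. By the Neyman–Pearson lemma and Le Cam's third lemma, the envelope tends to $\Phi(|\theta(h)|-z)$.

For a general sequence, fix $\varepsilon>0$. Proposition A.1 replaces $\Sigma_n$ by a matrix whose eigenvalues, with boundedly many exceptions, are all equal. This changes both $\theta$ and the envelope by at most $\varepsilon$. The trace is still $p$, so the common eigenvalue is $1+O(1/p)$. Divide by it, and pass to a subsequence along which the spikes converge.

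By (2.2), their limits lie in $I_y$, except that some may equal $-y^{-1/2}$ when $y>1$. By Lemma A.1(c), those can be raised slightly, changing $\theta$ and the envelope by at most another $\varepsilon$. Part (i) now applies. Letting $\varepsilon\to0$ proves (ii). ∎

## 5. Concluding remarks

Three features of the results stand out.

(a) At small levels, knowing the population eigenvalues brings almost no additional power. The exact order of the gain is $(\log1/\alpha)^{-1/6}$.

(b) The power guarantee is the same for all entry distributions with four moments. It concerns the Gaussian envelope, and does not exclude better tests designed for a particular non-Gaussian law.

(c) By Lemma 2.1, the limiting likelihood ratio statistic stays finite when arbitrarily many spikes are fitted arbitrarily close to the phase transition.

The limit $n\to\infty$ is taken at a fixed level. The constants are not evaluated, and the $r_0$ supplied by the proof is very large. The theorems therefore identify the optimal order, but give no numerical guarantee at $\alpha=0.05$.

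## Appendix A. Reduction of a general spectrum to finitely many spikes

Let $g_1,g_2,\dots$ be independent $N(0,I_n)$ vectors. For a positive vector $\sigma$, let $\mu_\sigma$ be the law of the $n\times n$ matrix $\sum_i\sigma_ig_ig_i^T$. Its nonzero eigenvalues are distributed as those of $nS_n$ for Gaussian data with population spectrum $\sigma$. Write $\|\cdot\|$ for the total variation norm.

Concatenating vectors convolves these laws. So when a group of coordinates is changed, the resulting distance is at most the distance computed from that group alone.

**Proposition A.1.** *Let $\sigma=\sigma^{(n)}$ have sum $p$ and satisfy $\sup_n|\theta(\operatorname{diag}\sigma)|<\infty$. For every $\varepsilon>0$ there is an integer $r$ such that, for large $n$, some positive vector $\sigma'$ with sum $p$ has all but at most $r$ coordinates equal and satisfies*
$$\|\mu_\sigma-\mu_{\sigma'}\|\le\varepsilon,\qquad|\theta(\operatorname{diag}\sigma)-\theta(\operatorname{diag}\sigma')|\le\varepsilon.$$

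The proof uses two lemmas.

**Lemma A.1.** *Let $\nu_a=\mu_{(1+a,1,\dots,1)}$, with $d$ coordinates, and let $\kappa=\max(1,\sqrt{n/d})$.*

(a) *If $|a|\le1/(2\kappa)$, then $\|\partial_a^j\nu_a\|\le C\kappa^j$ for $j=1,2,3$.*

(b) *For all $a>-1$, $\|\nu_a-\mu_{(1+a/d,\dots,1+a/d)}\|\le C\kappa^2a^2$.*

(c) *If $d/n\to y>1$, then for large $n$ the maps $a\mapsto\nu_a$ are uniformly equicontinuous on $(-1,0]$.*

**Proof.** Let $K_a$ be the likelihood ratio of $n$ observations from $N(0,I_d+avv^T)$ against $N(0,I_d)$, averaged over uniform unit vectors $v$. The law of the Gram matrix does not depend on $v$. So it suffices to bound derivatives and differences of $K_a$ in $L^2$.

For $|a|,|a'|<1$, Gaussian integration gives
$$E_0K_aK_{a'}=E\big(1-aa'(v^Tv')^2\big)^{-n/2}=\sum_{k\ge0}c_k(aa')^k,\qquad c_k=\frac{(1/2)_k}{k!}\prod_{i<k}\frac{n+2i}{d+2i},$$
where $(1/2)_k\le k!$ is the rising factorial. Since $c_k\le\kappa^{2k}$, differentiating $j$ times in each variable proves (a).

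For (b), assume $\kappa|a|\le\frac12$, since the bound is trivial otherwise. By symmetry in the coordinates, the two measures have the same value and first derivative at $a=0$. The second derivative of the first is at most $C\kappa^2$ by (a). The second measure comes from $nd$ normal variables of variance $1+a/d$, so its second derivative is at most $Cnd/d^2\le C\kappa^2$.

For (c), take $\epsilon>0$ with $d\ge(1+\epsilon)n$, and let $n\ge n_0=4/\epsilon$. Then
$$c_k\le\prod_{i<k}\frac{n_0+2i}{n_0+4+2i}=O(k^{-2}),$$
uniformly in $n$. Now use $E_0(K_a-K_{a'})^2=\sum_kc_k(a^k-a'^k)^2$. ∎

The next lemma uses an extremal argument in the style of Hoeffding [6], moving three coordinates at a time.

**Lemma A.2.** *Suppose that $q$ coordinates of $\sigma$ equal $1$, and let $\kappa=\max(1,\sqrt{3n/q})$. Let $J$ be a set of other coordinates, with values in $[u,v]\subset[1-\frac1{2\kappa},1+\frac1{2\kappa}]$. Then $\sigma_J$ can be replaced by a vector in $[u,v]^J$ of the form*
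$$(v,\dots,v,x,x',\dots,x'),\qquad x\ge x',\tag{A.1}$$
*with the same sum and sum of squares, at a total variation cost of at most*
$$C\kappa^3(v-u)\sum_{j\in J}(\sigma_j-\bar\sigma_J)^2,$$
*where $\bar\sigma_J$ is the average of $\sigma_J$.*

**Proof.** Fix a measurable function bounded by $1$, and let $F$ be its integral under $\mu_\sigma$, as a function of $\sigma_J\in[u,v]^J$. The function $F$ is symmetric. To any three coordinates of $J$, assign three disjoint groups of $\lfloor q/3\rfloor$ unit coordinates. By convolution and Lemma A.1(a), all third partial derivatives of $F$ are bounded by $B=C\kappa^3$.

For three coordinates $x_1>x_2>x_3$, consider the vector field
$$\mathcal V=\sum_{i=1}^3\frac{\partial_i}{\prod_{j\ne i}(x_i-x_j)} .$$
It preserves the sum and the sum of squares, increases $x_1$ and $x_3$, and satisfies $\mathcal Vs_3=3$. Put
$$Q(x_1,x_2,x_3)=\frac{\partial_1F-\partial_2F}{x_1-x_2}.$$
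By symmetry, $Q$ is the average of $(\partial_1-\partial_2)\partial_1F$ along the segment from $(x_2,x_1,x_3)$ to $(x_1,x_2,x_3)$. Its first partial derivatives are thus bounded by $2B$, and
$$|\mathcal VF|=\Big|\frac{Q(x_1,x_2,x_3)-Q(x_1,x_3,x_2)}{x_2-x_3}\Big|\le4B.$$
Hence both functions $2Bs_3\pm F$ increase strictly along $\mathcal V$.

Maximize either function over the compact set of vectors in $[u,v]^J$ with the given sum and sum of squares. A maximizer has no triple with $v>x_1\ge x_2>x_3$. Indeed, such a triple could be moved along its circle of constant sum and sum of squares in the direction of $\mathcal V$; this includes the endpoint $x_1=x_2$ by continuity. So the sorted maximizer has the form (A.1).

The difference of two vectors of the form (A.1) changes sign at most once. If their sums agree, one therefore majorizes the other, and equal sums of squares force equality. The maximizer $\sigma_J^*$ is thus the same for both signs and for every $F$. It follows that
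$$|F(\sigma_J)-F(\sigma_J^*)|\le2B\{s_3(\sigma_J^*)-s_3(\sigma_J)\}\le4B(v-u)\sum_{j\in J}(\sigma_j-\bar\sigma_J)^2 .$$
The last step centers both vectors at their common mean. Taking the supremum over $F$ completes the proof. ∎

**Proof of Proposition A.1.** By (2.2), $\sum_i(\sigma_i-1)^2\le A$ for a constant $A$. In this proof $C$ may depend on $A$ and $y$. Fix a small $\gamma>0$, and put $q=\lceil\gamma p\rceil$ and $\delta=\gamma^3$.

We use Lemma A.1(b) to *absorb* a coordinate into a group of equal coordinates, replacing all of them by their average. Both lemmas are applied after dividing by the value of the group, which will always be $1+O(p^{-1/2})$.

*Step 1: creating $q$ equal coordinates.* At least $3p/4$ coordinates lie in an interval of length $w=4\sqrt{A/p}$ around $1$. Sort them as $x_1\le\dots\le x_K$. There is an index $i\le K/2$ such that
$$x_{i+k}-x_i\le4wk/K\qquad\text{for all }k\le K-i.$$
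Otherwise, following violations successively from $i=1$ until passing $K/2$ would give a total increment larger than $w$.

Starting from $x_i$, absorb $x_{i+1},\dots,x_{i+q-1}$ in turn. The total cost is at most
$$C\sum_{k<q}\frac nk\Big(\frac{wk}K\Big)^2\le C\gamma^2 .$$
The sum of squares changes by at most $qw^2\le C\gamma$.

*Step 2: matching two moments.* Apply Lemma A.2, with these $q$ coordinates as the constant group, to all other coordinates in $[1-\delta,1+\delta]$. Here $\kappa\le C\gamma^{-1/2}$, so the lemma applies for small $\gamma$, at a cost of at most $C\gamma^{-3/2}\delta\le C\gamma$.

At most $A/\delta^2$ coordinates are now at distance $\delta$ or more from $1$. Apart from the group of Step 1 and at most $r=\lceil A/\delta^2\rceil+1$ exceptions, all coordinates therefore share one value. There are at least $p/2$ of them, so this value is $1+O(p^{-1/2})$.

*Step 3: merging the two groups.* Absorb the $q$ coordinates of Step 1 into this large group, one at a time. Each absorption costs at most $C/p$ and changes the sum of squares by at most $C/p$. Both totals are at most $C\gamma$.

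The resulting $\sigma'$ has sum $p$, has all but at most $r$ coordinates equal, and satisfies $\|\mu_\sigma-\mu_{\sigma'}\|\le C\gamma$. The quantity $s_2(h)$ has changed by at most $C\gamma$. Every altered coordinate stayed in $[1-\delta,1+\delta]$, so for $k\ge3$, $s_k(h)$ has changed by at most $C(\delta/\sqrt{y_n})^{k-2}$. Thus $\theta$ has changed by at most $C\gamma$, and it remains to take $\gamma$ small. ∎
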